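\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Mixed derivatives and optimal ranges]{Mixed derivatives, optimal rearrangement invariant ranges, and the failure of the Fournier embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any finite set of multi-indices and let $X$ be a rearrangement invariant (r.i.) space with nontrivial Boyd indices. We find the optimal r.i. range of the Sobolev space defined by $\partial^\alpha u\in X$, $\alpha\in A$. It depends on $A$ only through two numbers attached to its Newton polyhedron. We also show that the case $X=L^1$ is different: there are ten derivatives of the same order $m$ whose $L^1$ norms control the norm of $u$ in $L^{n/(n-m)}$, but not in the Lorentz space $L^{n/(n-m),1}$.
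\end{abstract}
\maketitle

\section{Introduction}

Gagliardo \cite{Ga} and Nirenberg \cite{Ni} proved Sobolev's inequality for $p=1$ by looking at a function along lines parallel to the axes. Fournier \cite{Fo} showed that the mixed norms in their argument carry enough information to give
\begin{equation}\label{eq:F}
W^1_0L^1(I^n)\hookrightarrow\mathcal R(L^1,L^\infty)\hookrightarrow L^{n',1}(I^n),\qquad I=(0,1),
\end{equation}
and so recovered the Lorentz estimate of Alvino \cite{Al}. Clavero and Soria \cite{CS} then found the smallest r.i. space containing $\mathcal R(X,L^\infty)$, for every r.i. space $X$. For the Sobolev spaces $W^m_0X$, the same problem was solved by Edmunds, Kerman and Pick \cite{EKP,KP}.

Mixed norms also reveal that most derivatives are superfluous. Adams \cite{Ad} proved \emph{reduced Sobolev inequalities}, such as
\begin{equation}\label{eq:red}
\|u\|_{L^{n/(n-m)}}\lesssim\sum_{\alpha\in A}\|\partial^\alpha u\|_{L^1},\qquad u\in C_c^\infty(\R^n),
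\end{equation}
where $A$ contains only some of the multi-indices of order $m$. This leads to the spaces $W^A_0X$, defined by requiring $\partial^\alpha u\in X$ for $\alpha$ in an arbitrary finite set $A$, and to two questions. What is the optimal r.i. range of $W^A_0X$? Does \eqref{eq:red} always improve to
\begin{equation}\label{eq:redL}
\|u\|_{L^{n/(n-m),1}}\lesssim\sum_{\alpha\in A}\|\partial^\alpha u\|_{L^1},
\end{equation}
as it does in \eqref{eq:F}?

Inequalities between Lebesgue norms of general families of derivatives were studied by Il'in \cite{Il}; see also \cite{BIN} and the recent paper \cite{Ch}. Krbec and Schmeisser \cite{KS1,KS2} obtained limiting exponential estimates for spaces with missing or dominating mixed derivatives. As for the second question, the Lorentz improvement was proved by Kolyada \cite{Ko} for pure derivatives of arbitrary orders, and by Stolyarov \cite{St1} for the elliptic canceling operators of Van Schaftingen \cite{VS}. The r.i. theory of those operators is developed in \cite{BCS}, and anisotropic versions of Stolyarov's approach in \cite{St2}. A general family of derivatives is not elliptic, and its Sobolev inequality may be invariant under dilations with several parameters. As far as we know, neither question has been answered in this setting.

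We answer the first question for every $A$ and every $X$ with Boyd indices in $(0,1)$. Put
\begin{equation}\label{eq:s}
\omega(w)=\max_{\alpha\in A}\alpha\cdot w,\qquad s=\min\{\omega(w):w\in[0,\infty)^n,\ w_1+\dots+w_n=1\},
\end{equation}
and let $d$ be the dimension of the set where the minimum is attained. Only the case $0<s<1$ is of interest (Remark~\ref{rem:trivial}), and we write $q=1/(1-s)$. The optimal range is the associate space of the norm $\|Sh\|_{X'}$, where
\begin{equation}\label{eq:S}
Sh(t)=t^{s-1}\Biggl(\ \sum_{y\in\Z^d,\ 2^{\|y\|}t\le1}\Bigl(\int_0^{2^{-\|y\|}t}h^*(\tau)\,d\tau\Bigr)^q\Biggr)^{1/q},\qquad 0<t\le1.
\end{equation}
For the full gradient of order $m$ we have $s=m/n$ and $d=0$, and \eqref{eq:S} becomes the expression $t^{m/n}h^{**}(t)$ of \cite{EKP,KP}. For $X=L^1$ the formula predicts the range $L^{q,1}$. We prove that this prediction can be wrong, and that the answer to the second question is negative: there is a set $A$ for which \eqref{eq:red} is true and \eqref{eq:redL} is false.

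\medskip
Section~\ref{sec:pre} fixes the function spaces and records what we need about $s$ and $d$.

In Section~\ref{sec:pot} we dominate $u$ by a sum of averages of its derivatives over rectangles, and estimate the rearrangement of this sum (Theorem~\ref{thm:T}).

Section~\ref{sec:emb} deals with the embedding $W^A_0X\hookrightarrow Z$. Theorem~\ref{thm:main} reduces it to a one-dimensional inequality, Theorem~\ref{thm:range} gives the optimal range, and Corollary~\ref{cor:L} computes this range for Lorentz spaces, including the limiting case.

Section~\ref{sec:F} concerns $X=L^1$. The counterexample to \eqref{eq:redL} is Theorem~\ref{thm:counter}.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions and sets involved, and $a\approx b$ if also $b\lesssim a$. Functions are real-valued and logarithms are in base $2$. We put $\one=(1,\dots,1)$, $|k|=k_1+\dots+k_n$ for $k\ge0$, and $\|y\|=\max_i|y_i|$, with $\Z^0=\{0\}$.

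\section{Preliminaries}\label{sec:pre}

Our terminology on r.i. spaces is that of \cite{BS}. In particular, they have the Fatou property, $X'$ is the associate space of $X$, and $X''=X$. We use the same letter for a space over $I^n$ and for its representation over $(0,1)$, and we extend functions by zero. Recall that
\[
f^{**}(t)=\frac1t\int_0^tf^*(\tau)\,d\tau=\sup_{|E|=t}\frac1t\int_E|f|,
\]
and that $f^{**}\le g^{**}$ implies $\|f\|_X\le\|g\|_X$. Hence $\|\sum g_i\|_X\le\|\sum g_i^*\|_X$.

The Boyd indices $\underline\alpha_X\le\overline\alpha_X$ are normalized to equal $1/p$ for $L^{p,r}$. They satisfy $\underline\alpha_{X'}=1-\overline\alpha_X$ and, for $\rho\ge1$,
\begin{equation}\label{eq:dil}
\|f(\rho\,\cdot)\|_X\lesssim\rho^{-\kappa}\|f\|_X\ \text{ if }\kappa<\underline\alpha_X,\qquad
\|f(\cdot/\rho)\|_X\lesssim\rho^{\kappa}\|f\|_X\ \text{ if }\kappa>\overline\alpha_X.
\end{equation}
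By Minkowski's inequality, it follows that
\begin{equation}\label{eq:copson}
\Bigl\|\int_{ct}^1f(\tau)\Bigl(\frac\tau t\Bigr)^{\varepsilon}\frac{d\tau}\tau\Bigr\|_X\lesssim\|f\|_X,\qquad 0<\varepsilon<\underline\alpha_X,\quad 0<c\le1.
\end{equation}

\begin{definition}
Let $A\subset\N^n$ be finite and nonempty. The space $W^A_0X$ consists of those $u\in L^1(\R^n)$ which vanish outside $I^n$ and whose distributional derivatives $\partial^\alpha u$ on $\R^n$, $\alpha\in A$, are functions in $X(I^n)$. Its norm is $\sum_{\alpha\in A}\|\partial^\alpha u\|_X$.
\end{definition}

By the minimax theorem, $s\one$ is the point where the diagonal leaves the Newton polyhedron $\operatorname{conv}A-[0,\infty)^n$. The smallest face containing it has codimension $d+1$. Thus $s$ and $d$ are analogous to the Newton distance and its multiplicity in Varchenko's work on oscillatory integrals \cite{Va}. Unless otherwise stated, $0<s<1$.

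The set
\[
\Gamma=\{w\in[0,\infty)^n:\omega(w)=s|w|\}
\]
is a rational polyhedral cone. Its span $V$ has dimension $d+1$, and
\[
\mathbb L=\{k\in V\cap\Z^n:k\cdot\one=0\}
\]
is a lattice of rank $d$. A \emph{slice of level $m$} is a set $C=(k+\mathbb L)\cap\N^n$, where $k\in\N^n$ and $|k|=m$.

\begin{lemma}\label{lem:slice}
A slice of level $m$ has $O((1+m)^d)$ elements, and
\[
\sum_{C\text{ of level }m}\ \max_{k\in C}2^{-\omega(k)}\lesssim2^{-sm}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $C\subset[0,m]^n$. The positive orthant is a finite union of polyhedral cones on which $\omega(k)-s|k|$ is linear. At each generator of such a cone this function is positive, unless the generator lies in $\Gamma$. Hence $\omega(k)\ge s|k|+c\operatorname{dist}(k,V)$ for $k\ge0$, with $c>0$. The orthogonal projection onto $V^\perp$ maps $\Z^n$ onto a lattice, and it sends different slices of the same level to different points. Summing over this lattice gives the second claim.
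\end{proof}

\section{Rearrangement estimates}\label{sec:pot}

A rectangle has \emph{shape} $k\in\N^n$ if its sides are parallel to the axes and have lengths $2^{-k_1},\dots,2^{-k_n}$. For $x\in I^n$, let $R$ be the dyadic rectangle of shape $k$ containing $x$, let $3R$ be its concentric triple, and define
\[
P_kf(x)=\frac1{|3R|}\int_{3R}f,\qquad Tf=\sum_{k\in\N^n}2^{-\omega(k)}P_kf,\qquad f\ge0.
\]
These operators have symmetric kernels.

\begin{lemma}\label{lem:point}
If $u\in W^A_0L^1$, then $|u|\lesssim T\bigl(\sum_{\alpha\in A}|\partial^\alpha u|\bigr)$ a.e. in $I^n$.
\end{lemma}

\begin{proof}
Let $N=\max_A|\alpha|$. Take $\varphi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$ and vanishing moments of orders $1,\dots,N$. Put $\psi_0=\varphi$ and $\psi_j(t)=2^j\varphi(2^jt)-2^{j-1}\varphi(2^{j-1}t)$ for $j\ge1$. If $\Psi_k=\psi_{k_1}\otimes\dots\otimes\psi_{k_n}$, then the cubical partial sums of $\sum_k\Psi_k*u$ converge to $u$ in $L^1$. So $|u|\le\sum_k|\Psi_k*u|$ a.e.

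For $j\ge1$ and $a\le N$, the function $\psi_j$ has a primitive of order $a$ which is supported in $[-2^{-j},2^{-j}]$ and is $O(2^{j(1-a)})$. The primitives of $\psi_0$ are bounded on $[-1,1]$. Integrating by parts, we get $|\Psi_k*u|\lesssim2^{-\alpha\cdot k}P_k|\partial^\alpha u|$ on $I^n$, for every $\alpha\in A$. For each $k$ we choose $\alpha$ with $\alpha\cdot k=\omega(k)$.
\end{proof}

The next lemma is a form of Jawerth's embedding for dominating mixed smoothness (cf. \cite{HV}).

\begin{lemma}\label{lem:J}
Let $1<p<\infty$. Then
\begin{equation}\label{eq:J}
\sum_{k\in\N^n}2^{-|k|}\|P_kf\|_\infty^p\lesssim\|f\|_p^p.
\end{equation}
Consequently, if $1<r<\infty$ and the rectangles $R_i\subset I^n$ have pairwise different shapes, then $\|\sum\chi_{R_i}\|_r^r\lesssim\sum|R_i|$.
\end{lemma}

\begin{proof}
For $n=1$ we have $\|P_kf\|_\infty\le f^{**}(2^{-k})$, and \eqref{eq:J} is Hardy's inequality. In general, write $k=(k_1,k')$ and $g_{k'}(x_1)=\|P_{k'}f(x_1,\cdot)\|_\infty$. Then $\|P_kf\|_\infty\le\|P_{k_1}g_{k'}\|_\infty$. We sum in $k_1$ by the one-dimensional case, and then in $k'$ by induction on $n$.

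If $R$ has shape $k$, then $\int_Rf\le3^n2^{-|k|}\|P_kf\|_\infty$. The last claim therefore follows from \eqref{eq:J} with $p=r'$, H\"older's inequality and duality.
\end{proof}

A slice may contain very many shapes. We now show that, at a typical point of a given set, few of them contribute to $T\chi_F$. For $0<t\le\tau\le1$, put
\[
J(t,\tau)=1+\min\{\log(\tau/t),\log(1/\tau)\}.
\]

\begin{lemma}\label{lem:count}
Let $E,F\subset I^n$, with $0<|E|=t\le\tau=|F|$. Let $C$ be a slice of level $m$ and let $0<\lambda<1$. Then
\[
\frac1t\int_E\#\{k\in C:P_k\chi_F(x)>\lambda\}\,dx\lesssim\bigl(J(t,\tau)+\log_+(2^m\tau)+\log(1/\lambda)\bigr)^d.
\]
\end{lemma}

\begin{proof}
If $J(t,\tau)=1+\log(1/\tau)$, this follows from $\#C\lesssim(1+m)^d$. Suppose then that $J(t,\tau)=1+\log(\tau/t)$, and write $v=2^{-m}$. We may assume $\lambda v<\tau$, since otherwise the integrand vanishes. Let $M=\lceil2\tau/(\lambda v)\rceil$, and let $\ell$ be the least positive integer with
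\[
2^\ell\ge\max\{2M/\lambda,\ M^2v/t\}.
\]
Since $v/t\le\tau/(\lambda t)$, we have $\ell\lesssim J(t,\tau)+\log_+(2^m\tau)+\log(1/\lambda)$.

Divide $C$ into at most $\ell^d$ classes modulo $\ell\mathbb L$, and fix one class. If $R,R'$ have different shapes in this class, then $|3R\cap3R'|\le3^n2^{-\ell}v$. The triples of the dyadic rectangles of a single shape overlap at most $3^n$ times. So, for any family $\mathcal F$ of at most $M$ dyadic rectangles with shapes in the class, and any measurable set $G$,
\begin{equation}\label{eq:overlap}
\sum_{R\in\mathcal F}|3R\cap G|\le3^n\bigl(|G|+M^22^{-\ell}v\bigr).
\end{equation}
Call such a rectangle heavy if $|3R\cap F|>3^n\lambda v$. If there were $M$ heavy rectangles, then \eqref{eq:overlap} with $G=F$ would give
\[
M\lambda v<\tau+M^22^{-\ell}v\le M\lambda v.
\]
Hence there are fewer, and we can apply \eqref{eq:overlap} to all of them, with $G=E$. The contribution of the class to the integral is thus at most $2\cdot3^nt$.
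\end{proof}

From now on, $H(t)=\int_0^th^*$. The term $y=0$ in \eqref{eq:S} shows that $Sh(t)\ge t^sh^{**}(t)$.

\begin{theorem}\label{thm:T}
For every $h\ge0$ and $0<\tau<1$,
\[
(Th)^{**}(\tau)\lesssim Sh(\tau)+\int_\tau^1Sh(t)\bigl(1+\log(t/\tau)\bigr)^d\,\frac{dt}t.
\]
\end{theorem}

\begin{proof}
Fix $F\subset I^n$ with $|F|=\tau$, and put $\Phi=(T\chi_F)^{**}$. By symmetry and the Hardy--Littlewood inequality,
\begin{equation}\label{eq:HL}
\int_FTh=\int_{I^n}h\,T\chi_F\le\int_0^1h^*(t)\Phi(t)\,dt.
\end{equation}

We first estimate $\Phi(t)$ for $t\le\tau$. Choose $s<\eta<1$ and $1<p<1/\eta$, and set $N_m=\sum_{|k|=m}\|P_k\chi_F\|_\infty^p$. By Lemma~\ref{lem:J},
\begin{equation}\label{eq:Nm}
\sum_m2^{-m}N_m\lesssim\tau.
\end{equation}
The integrand in Lemma~\ref{lem:count} is at most $N_m\lambda^{-p}$. So, if $|E|=t$, $C$ is a slice of level $m$, and $L_m=J(t,\tau)+\log_+(2^m\tau)$, then
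\begin{align*}
\frac1t\int_E\sum_{k\in C}P_k\chi_F&\lesssim\int_0^1\min\bigl\{N_m\lambda^{-p},\ L_m^d(1+\log(1/\lambda))^d\bigr\}\,d\lambda\\
&\lesssim\min\bigl\{L_m^d,\ N_m^\eta L_m^{d(1-\eta)}\bigr\}.
\end{align*}
Lemma~\ref{lem:slice} now gives
\begin{equation}\label{eq:Phi0}
\Phi(t)\lesssim\sum_m2^{-sm}\min\bigl\{L_m^d,\ N_m^\eta L_m^{d(1-\eta)}\bigr\}.
\end{equation}
We claim that
\begin{equation}\label{eq:near}
\Phi(t)\lesssim\tau^sJ(t,\tau)^d\quad(t\le\tau),\qquad\int_0^\tau h^*\Phi\lesssim\tau\,Sh(\tau).
\end{equation}
If $d=0$, then \eqref{eq:Phi0} and $N_m\lesssim2^m\tau$ give $\Phi(t)\lesssim\tau^s$, and both claims follow.

Let $d\ge1$. The terms of \eqref{eq:Phi0} with $\log_+(2^m\tau)>J(t,\tau)$ add up to at most a multiple of $\sum_m2^{-sm}\log_+^d(2^m\tau)\lesssim\tau^s$. In the other terms, $L_m\le2J(t,\tau)$. For $i\in\Z$, put
\[
G_i=\{m:2^{i-1}<N_m\le2^i\},\qquad\tau_i=\sum_{m\in G_i}2^{-m}N_m.
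\]
A sum of distinct terms of a geometric progression is comparable to its largest term, so $\sum_{m\in G_i}2^{-sm}\lesssim(2^{-i}\tau_i)^s$. Therefore, if $2^\nu\le J(t,\tau)<2^{\nu+1}$, with $\nu\in\N$, then $\Phi(t)\lesssim2^{\nu d/q}b_\nu$, where
\[
b_\nu=2^{-\nu d/q}\tau^s+\sum_{i\in\Z}\tau_i^s\min\bigl\{2^{(\nu d-i)s},\,2^{(i-\nu d)(\eta-s)}\bigr\}.
\]
Young's inequality and \eqref{eq:Nm} show that $\|b\|_{\ell^{1/s}}\lesssim\tau^s$. This proves the first claim in \eqref{eq:near}. Moreover, $J(t,\tau)\ge2^\nu$ means that $t\le2^{1-2^\nu}\tau$ and $2^\nu-1\le\log(1/\tau)$. Summing over the $\nu$ allowed by the last condition and using H\"older's inequality, we obtain
\[
\int_0^\tau h^*\Phi\lesssim\sum_\nu2^{\nu d/q}b_\nu H(2^{1-2^\nu}\tau)\lesssim\tau^s\Bigl(\sum_\nu2^{\nu d}H(2^{1-2^\nu}\tau)^q\Bigr)^{1/q}.
\]
For $\nu\ge1$, there are at least $c\,2^{\nu d}$ points $y\in\Z^d$ with $2^{\nu-1}\le\|y\|\le2^\nu-1$, while $\nu=0$ corresponds to $y=0$. So the right-hand side is $O(\tau Sh(\tau))$, and \eqref{eq:near} is proved.

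Finally, let $|E|=t>\tau$. The first claim in \eqref{eq:near}, with the two sets interchanged, gives
\[
\int_ET\chi_F=\int_FT\chi_E\lesssim\tau t^s\bigl(1+\log(t/\tau)\bigr)^d.
\]
Thus $h^*(t)\Phi(t)\lesssim\tau\,Sh(t)(1+\log(t/\tau))^d/t$. We insert this and \eqref{eq:near} in \eqref{eq:HL}, and take the supremum over $F$.
\end{proof}

\section{Embeddings into rearrangement invariant spaces}\label{sec:emb}

We now characterize the pairs of r.i. spaces for which
\begin{equation}\label{eq:emb}
W^A_0X\hookrightarrow Z(I^n),
\end{equation}
and then find the smallest $Z$ when $X$ is given.

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{thm:main}
Let $X$ and $Z$ be r.i. spaces, with $0<\underline\alpha_X\le\overline\alpha_X<1$. Then \eqref{eq:emb} holds if and only if
\begin{equation}\label{eq:cond}
\|Sh\|_{X'}\lesssim\|h\|_{Z'},\qquad h\in Z'.
\end{equation}
Sufficiency requires only $\overline\alpha_X<1$, and necessity only $\underline\alpha_X>0$.
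\end{theorem}

\begin{proof}
Assume \eqref{eq:cond}. Since $\underline\alpha_{X'}>0$, Theorem~\ref{thm:T} and \eqref{eq:copson} give $\|Th\|_{X'}\lesssim\|Sh\|_{X'}$. If $f=\sum_A|\partial^\alpha u|$ and $h\ge0$, then Lemma~\ref{lem:point} yields
\[
\int|u|h\lesssim\int f\,Th\lesssim\|f\|_X\|h\|_{Z'},
\]
which is \eqref{eq:emb}.

Conversely, assume \eqref{eq:emb}. We test it on sums of concentric bumps. Let $v_1,\dots,v_d$ be a basis of $\mathbb L$ and write $v(y)=\sum y_iv_i$. Take an integer vector $w$ in the relative interior of $\Gamma$. Replacing it by a multiple, we may assume that $w+v(y)\in\Gamma$ for all $y\in[-1,1]^d$. Put $\delta=2^{-|w|}$. If $y\in\Z^d$ and $j\ge\|y\|$ is an integer, then $k=jw+v(y)$ satisfies
\begin{equation}\label{eq:k}
k\in\Gamma,\qquad2^{-|k|}=\delta^j,\qquad k\le(j+\|y\|)w.
\end{equation}
The last relation holds because $\|y\|w-v(y)\in\Gamma$.

Let $R_k$ be the rectangle of shape $k$ concentric with $I^n$. Fix $0\le\phi\in C_c^\infty(-\frac12,\frac12)$, with $\phi=1$ on $[-\frac14,\frac14]$, and set
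\[
\phi_k(x)=2^{-s|k|}\prod_{l=1}^n\phi\bigl(2^{k_l}(x_l-\tfrac12)\bigr).
\]
For $k\in\Gamma$ and $\alpha\in A$ we have $|\partial^\alpha\phi_k|\lesssim\chi_{R_k}$.

Let $0\ne h\in Z'$. The rectangles $\frac12R_{jw}$ are nested. So, after rearranging $h$, we may assume that $h\ge0$ and
\begin{equation}\label{eq:h}
\int_{\frac12R_{jw}}h=H(2^{-n}\delta^j)\ge2^{-n}H(\delta^j),\qquad j\in\N.
\end{equation}
Fix $i\in\N$. For $y\in\Z^d$ with $\|y\|\le i$, put
\[
H_y=H(\delta^{i+2\|y\|}),\qquad\theta_y=H_y^q\Big/\sum_{\|z\|\le i}H_z^q.
\]
Let $j(y)$ be the largest integer $j\in[i,i+\|y\|]$ with $\delta^j\ge\delta^i\theta_y$, and let $k(y)=j(y)w+v(y)$. Define
\[
u_i=\sum_{\|y\|\le i}\phi_{k(y)},\qquad g_i=\sum_{\|y\|\le i}\chi_{R_{k(y)}}.
\]
By \eqref{eq:k}, \eqref{eq:h} and $qs+1=q$,
\[
\int u_ih\gtrsim\delta^{is}\sum_{\|y\|\le i}\theta_y^sH_y=\delta^{is}\Bigl(\sum_{\|y\|\le i}H_y^q\Bigr)^{1/q}.
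\]
Let $\delta^{i+1}<\tau\le\delta^i$. To each $z\in\Z^d$ with $2^{\|z\|}\tau\le1$ we assign the point $y$ obtained by rounding the coordinates of $z/(2|w|)$ towards zero. This map has bounded multiplicity, $\|y\|\le i$, and $H(2^{-\|z\|}\tau)\le H_y$. Hence
\begin{equation}\label{eq:low}
\int u_ih\gtrsim\delta^i\,Sh(\tau),\qquad\delta^{i+1}<\tau\le\delta^i.
\end{equation}

On the other hand, the shapes $k(y)$ are pairwise different, and
\[
\sum_y|R_{k(y)}|\le\delta^i\sum_y\bigl(\theta_y/\delta+\delta^{\|y\|}\bigr)\le C\delta^i.
\]
Choose $r<\infty$ with $1/r<\underline\alpha_X$. Lemma~\ref{lem:J} gives $g_i^*(t)\lesssim(\delta^i/t)^{1/r}\chi_{(0,C\delta^i)}(t)$.

Given $0\le f\in X(0,1)$, put $f_i=\delta^{-i}\int_{\delta^{i+1}}^{\delta^i}f$ and $u=\sum_{i<N}f_iu_i\in C_c^\infty(I^n)$. For $\alpha\in A$, \eqref{eq:copson} shows that
\[
\|\partial^\alpha u\|_X\lesssim\Bigl\|\sum_if_ig_i^*\Bigr\|_X\lesssim\Bigl\|\int_{ct}^1f(\tau)\Bigl(\frac\tau t\Bigr)^{1/r}\frac{d\tau}\tau\Bigr\|_X\lesssim\|f\|_X.
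\]
Together with \eqref{eq:low} and \eqref{eq:emb}, this yields
\[
\int_{\delta^N}^1f\,Sh\lesssim\int uh\le\|u\|_Z\|h\|_{Z'}\lesssim\|f\|_X\|h\|_{Z'}.
\]
Letting $N\to\infty$ and taking the supremum over $f$, we get \eqref{eq:cond}.
\end{proof}

\subsection{The optimal range problem}

\begin{theorem}\label{thm:range}
Let $0<\underline\alpha_X\le\overline\alpha_X<1$. Then $h\mapsto\|Sh\|_{X'}$ is an r.i. norm, and its associate space $Z_{A,X}$ is the smallest r.i. space $Z$ for which \eqref{eq:emb} holds.
\end{theorem}

\begin{proof}
For each $t$, the functional $h\mapsto H(t)$ is subadditive and monotone, and it has the Fatou property. These properties pass to $\|Sh\|_{X'}$. Also, $S1$ is bounded, and $Sh\ge\|h\|_1/2$ on $(\frac12,1)$. So we have an r.i. norm. Condition \eqref{eq:cond} says that $Z'\hookrightarrow Z_{A,X}'$, which is equivalent to $Z_{A,X}\hookrightarrow Z$.
\end{proof}

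The number $d$ has no effect below the limiting exponent $1/s$, but it changes the range at that exponent.

\begin{corollary}\label{cor:L}
Let $1\le r\le\infty$.

\textup{(i)} If $1<p<1/s$, the optimal r.i. range of $W^A_0L^{p,r}$ is $L^{p/(1-sp),r}$.

\textup{(ii)} If $d\ge1$ or $r>1$, the optimal r.i. range of $W^A_0L^{1/s,r}$ is given by the quasinorm
\[
\bigl\|u^*(t)\,(\log(2/t))^{-1-d/q}\bigr\|_{L^r((0,1),\,dt/t)}.
\]

\textup{(iii)} For $X$ as in Theorem~\ref{thm:range}, $W^A_0X\hookrightarrow L^\infty$ if and only if $t^{s-1}(\log(2/t))^{d/q}\in X'$.
\end{corollary}

\begin{proof}
Suppose that $G\approx G(2^{-i})$ on each interval $(2^{-i-1},2^{-i}]$. Then $G^*(2^{-i-2})\gtrsim G(2^{-i})$ and $G^*(2^{-i-1})\lesssim\max_{j\le i}G(2^{-j})$, so
\begin{equation}\label{eq:disc}
\|G\|_{L^{p',r'}}\approx\bigl\|(2^{-i/p'}G(2^{-i}))_i\bigr\|_{\ell^{r'}}.
\end{equation}

(i) With $G(t)=t^sh^{**}(t)$, we have
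\begin{equation}\label{eq:G}
G(t)\le Sh(t)\le\sum_{y\in\Z^d}2^{-\|y\|(1-s)}G(2^{-\|y\|}t).
\end{equation}
Since $1/p'<1-s$, \eqref{eq:dil} gives $\|Sh\|_{L^{p',r'}}\approx\|G\|_{L^{p',r'}}$. By \eqref{eq:disc}, this is equivalent to the norm of $h$ in the associate space of $L^{p/(1-sp),r}$.

(ii) Now $p'=q$, and
\[
(1+i)^{d/q}H(4^{-i})\lesssim2^{-i/q}Sh(2^{-i})\lesssim(1+i)^{d/q}H(2^{-i}).
\]
As $H$ is monotone, \eqref{eq:disc} gives $\|Sh\|_{L^{q,r'}}\approx\|H(t)(\log(2/t))^{b}\|_{L^{r'}(dt/t)}$, with $b=d/q$. When $b+1/r'>0$, the associate of this norm is equivalent to $\|u^*(t)(\log(2/t))^{-1-b}\|_{L^r(dt/t)}$, by the duality of Lorentz--Zygmund spaces \cite{OP}.

(iii) If $\|h\|_1=1$, then $Sh(t)\lesssim t^{s-1}(\log(2/t))^{d/q}$. For $h=\varepsilon^{-1}\chi_{(0,\varepsilon)}$, the reverse inequality holds when $t^2\ge\varepsilon$. Apply Theorem~\ref{thm:main} with $Z'=L^1$, and the Fatou property.
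\end{proof}

For $d=0$ and $r=1/s$, the space in (ii) is that of Hansson \cite{Ha} and Brezis and Wainger \cite{BW}. In general, (ii) shows that $W^A_0L^{1/s}\hookrightarrow\exp L^\gamma$ exactly when $\gamma\le q/(d+1)$. For instance, the two derivatives $\partial_1\partial_2$ and $\partial_3\partial_4$ on $I^4$ have $s=1/2$ and $d=2$. They give the same ranges as the full Hessian for $1<p<2$, but for $p=2$ the sharp exponent $\gamma$ drops from $2$ to $2/3$.

\begin{remark}\label{rem:trivial}{\rm
The other values of $s$ are elementary. If $s\ge1$, then $T$ maps $L^p$ into $L^\infty$ for all $p>1$, because $\|P_kf\|_\infty\le2^{|k|/p}\|f\|_p$. So the optimal range is $L^\infty$ whenever $\overline\alpha_X<1$. If $s=0$, some variable $x_l$ is never differentiated, and the optimal range is $X$. Indeed, integration in one variable is bounded on $X$, and we can test with a function of $x_l$ times a fixed bump in the other variables.}
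\end{remark}

\section{Fournier embeddings}\label{sec:F}

By \eqref{eq:G}, $\|Sh\|_\infty\approx\sup_tt^sh^{**}(t)$. So the necessity part of Theorem~\ref{thm:main} shows that every r.i. range of $W^A_0L^1$ contains $L^{q,1}$, and Theorem~\ref{thm:range} extends to $X=L^1$ precisely when
\begin{equation}\label{eq:four}
W^A_0L^1\hookrightarrow L^{q,1}(I^n).
\end{equation}

\begin{remark}{\rm
If $A\subset\{0,1\}^n$, then Fournier's argument proves \eqref{eq:four}. Indeed, $|u|\le g_\alpha$, where $g_\alpha$ is the integral of $|\partial^\alpha u|$ in the variables with $\alpha_l=1$. Take a convex combination $\sum\theta_\alpha\alpha\ge s\one$. For each $l$, the numbers $q\theta_\alpha$ with $\alpha_l=0$ add up to at most $1$. So Finner's form of the Loomis--Whitney inequality \cite{Fi} gives $|\{|u|>t\}|^{1/q}\le\prod_\alpha|\{g_\alpha>t\}|^{\theta_\alpha}$, and it remains to integrate in $t$.}
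\end{remark}

We now show that \eqref{eq:four} fails in general, even when its Lebesgue version holds.

\subsection{A reduced Sobolev inequality}

We work first in $\N^{36}=\N^2\times\N^4\times\N^{30}$. Let $z\in\{0,1\}^{30}$ have fifteen ones, put $z_1=z_2=z$ and $z_3=z_4=\one-z$, and let $e_1,\dots,e_4$ be the canonical basis of $\R^4$. The multi-indices
\[
\sigma^0=(4,4;\,2,2,2,2;\,0),\qquad\sigma^j=(0,0;\,e_j;\,z_j),\quad1\le j\le4,
\]
have order $16$, and
\begin{equation}\label{eq:sigma}
\sigma^0+2(\sigma^1+\sigma^2+\sigma^3+\sigma^4)=4\cdot\one.
\end{equation}
Let $\zeta=(1,0;\,1,1,0,0;\,z)$, and let $A_0$ consist of the five pairs
\begin{gather*}
(8,9;\,4,4,4,5;\,0),\qquad(1,0;\,1,1,1,0;\,\one),\\
\sigma^j+\zeta,\qquad\sigma^j+\one-\zeta,\qquad1\le j\le4.
\end{gather*}
All ten multi-indices have order $34$, and the pairs add up to $2\sigma^j+\one$, $0\le j\le4$. For an integer $B\ge1$, let $\gamma^{(B)}=(\gamma,\dots,\gamma)$ denote $B$ copies of a multi-index $\gamma$. We set
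\[
A_B=\{\alpha^{(B)}:\alpha\in A_0\},\qquad n=36B,\qquad m=34B.
\]
By \eqref{eq:sigma}, $\frac{17}{18}\one\in\operatorname{conv}A_B$. Hence $s=m/n=17/18$ and $q=n/(n-m)=18$.

The following proof starts with a well-known bilinear estimate (cf. \cite{PS}).

\begin{lemma}\label{lem:true}
Inequality \eqref{eq:red} holds for $A=A_B$, for every $B$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $u\in C_c^\infty(I^n)$. Suppose that $\alpha+\alpha'=2\sigma+\one$, and let $v=\chi_{(0,\infty)^n}*\partial^{\alpha'}u$. Then $\|v\|_\infty\le\|\partial^{\alpha'}u\|_1$ and $\partial^\alpha v=\partial^{2\sigma}u$. Integrating by parts,
\[
\|\partial^\sigma u\|_2^2=\Bigl|\int v\,\partial^\alpha u\Bigr|\le\|\partial^\alpha u\|_1\|\partial^{\alpha'}u\|_1.
\]
So the right-hand side of \eqref{eq:red} controls the norm of $u$ in $W^\Sigma_0L^2$, where $\Sigma=\{(\sigma^j)^{(B)}:0\le j\le4\}$. By \eqref{eq:sigma}, the number \eqref{eq:s} for $\Sigma$ is $4/9$. Corollary~\ref{cor:L}(i) gives $W^\Sigma_0L^2\hookrightarrow L^{18,2}\hookrightarrow L^{18}$.
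\end{proof}

\subsection{The Lorentz estimate}

We use $\|f\|_{q,1}=\int_0^\infty f^*(t)t^{1/q-1}dt$. Unlike the norm of $L^q$, it is almost additive on functions that live at very different scales.

\begin{lemma}\label{lem:add}
Let $g=g^*\in L^{q,1}(0,\infty)$ and $c_1,\dots,c_N>0$. There is $L>1$ with the following property. If $G_i^*(t)=\Lambda_i^{-1/q}g(t/\Lambda_i)$, and the numbers $\Lambda_i$ differ pairwise by factors at least $L$, then
\[
\Bigl\|\sum_ic_iG_i\Bigr\|_{q,1}\ge\frac14\|g\|_{q,1}\sum_ic_i.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\int_\delta^{1/\delta}g(2t)t^{1/q-1}dt\ge\frac12\|g\|_{q,1}$. For each $i$,
\[
\Bigl(\sum_jc_jG_j\Bigr)^*(t)\ge c_iG_i^*(2t)-\sum_{j\ne i}c_jG_j^*(t/N).
\]
Integrate this against $t^{1/q-1}$ over $(\delta\Lambda_i,\Lambda_i/\delta)$. These intervals are disjoint for large $L$, and the integrals of the terms $j\ne i$ tend to zero uniformly as $L\to\infty$.
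\end{proof}

\begin{theorem}\label{thm:counter}
If $B$ is large enough, the ten derivatives in $A_B$ satisfy \eqref{eq:red} but not \eqref{eq:redL}. In particular, \eqref{eq:four} fails for $A_B$, and the condition $\overline\alpha_X<1$ cannot be removed from Theorems~\ref{thm:main} and~\ref{thm:range}.
\end{theorem}

The proof improves any given test function. We superpose $B!$ families of dilated copies of it, arranged so that their highest derivatives sit on the same points with orthogonal signs. This orthogonality between different shapes is reminiscent of Roth's method in discrepancy theory \cite{Ro}. The arrangement splits each family into many small copies. We give all of them different volumes, so that the $L^{q,1}$ norm loses only a factor exponential in $B$.

\begin{proof}
In view of Lemma~\ref{lem:true}, we assume \eqref{eq:redL} and look for a contradiction.

\smallskip
\emph{Step 1: a multiplicative inequality.} Let
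\[
a=(8,9,4,4,4,5),\qquad w=(-7,-7,8,8,8,8),
\]
and let $c$ range over the vectors formed by the first six entries of the other nine elements of $A_0$. By inspection,
\begin{equation}\label{eq:data}
|a|=34,\quad|c|=4,\quad c\le a-2\cdot\one,\quad w\cdot\one=18,\quad a\cdot w=c\cdot w=s\one\cdot w=17.
\end{equation}
On $\R^{6B}=(\R^6)^B$, put $\alpha=a^{(B)}$ and $N(u)=\sum_c\|\partial^{c^{(B)}}u\|_1$. Apply \eqref{eq:redL} to $u(\lambda\,\cdot)$ times a fixed bump in the remaining $30B$ variables. This gives
\[
\|u\|_{q,1}\lesssim\lambda^{85B/3}\|\partial^\alpha u\|_1+\lambda^{-5B/3}N(u),\qquad\lambda>0.
\]
Optimizing in $\lambda$, we see that
\[
Q(u)=\frac{\|u\|_{q,1}}{\|\partial^\alpha u\|_1^{1/18}N(u)^{17/18}}
\]
is bounded on $C_c^\infty(\R^{6B})\setminus\{0\}$.

Let $\mathcal U$ be the class of nonzero compactly supported $u\in L^1(\R^{6B})$ for which $\partial^\alpha u$ is a finite combination of point masses; here $\|\partial^\alpha u\|_1$ means total variation. Such a $u$ is a combination of translates of $\prod_l(x_l)_+^{\alpha_l-1}$, so $u$ and $\partial^{c^{(B)}}u$ are continuous. The class contains tensor products of B-splines. By mollification, $0<\sup_{\mathcal U}Q<\infty$. We shall prove that
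\begin{equation}\label{eq:amp}
\sup_{\mathcal U}Q\ge\frac14\,4^{-34B}(B!)^{1/36}\,Q(u),\qquad u\in\mathcal U,
\end{equation}
which is impossible for large $B$.

\smallskip
\emph{Step 2: dilations and splines.} Fix $u\in\mathcal U$, normalized so that $\mu=\partial^\alpha u$ has total variation $1$. Take $\ell$ larger than the diameter of the support of $u$, and define on $\R^6$
\[
\Theta=\bigotimes_{l=1}^6\Bigl(\frac{\chi_{(0,\ell)}}2\Bigr)^{*a_l},\qquad\nu=\partial^a\Theta=\bigotimes_{l=1}^6\Bigl(\frac{\delta_0-\delta_\ell}2\Bigr)^{*a_l}.
\]
The functions $\Theta$ and $\partial^c\Theta$ are Lipschitz and compactly supported. The measures $\mu$, $\nu$ and $\bar\nu=\nu^{\otimes B}$ have integral $0$ and total variation $1$.

For a positive diagonal matrix $D$, write $D^\gamma=\prod_lD_{ll}^{\gamma_l}$. On $\R^6$ we put $D_\sharp v=D^{a-\one}v(D^{-1}\cdot)$. Then $\partial^aD_\sharp v$ is the image of the measure $\partial^av$ under $D$, and
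\begin{equation}\label{eq:scale}
\|\partial^cD_\sharp v\|_1=D^{a-c}\|\partial^cv\|_1,\qquad(D_\sharp v)^*(t)=\frac{D^{a-s\one}}{(\det D)^{1/q}}\,v^*\Bigl(\frac t{\det D}\Bigr).
\end{equation}
We use the same notation on $\R^{6B}$, with $\alpha$ in place of $a$. If $D=\varepsilon\operatorname{diag}(\lambda^{w_1},\dots,\lambda^{w_6})$, then \eqref{eq:data} gives
\begin{equation}\label{eq:factors}
D^{a-c}=\varepsilon^{30},\qquad D^{a-s\one}=\varepsilon^{85/3},\qquad\det D=\varepsilon^6\lambda^{18}.
\end{equation}
So $\lambda$ changes volumes, but none of the norms in $Q$.

\smallskip
\emph{Step 3: a random point.} Let $\pi$ range over the $K=B!$ permutations of $\{1,\dots,B\}$. Take independent random variables
\[
p^\pi=(p^\pi_1,\dots,p^\pi_B)\in(\R^6)^B\ \text{ with law }|\mu|,\qquad r_{b,j}\in\R^6\ \text{ with law }|\nu|,
\]
where $1\le b\le B$ and $0\le j\le B$. The underlying probability space is finite. Let $\operatorname{sg}p^\pi$ and $\operatorname{sg}r_{b,j}$ be the signs of the corresponding atoms of $\mu$ and $\nu$. For $1\le j\le B$, consider the list
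\[
\mathfrak h_{b,j}=\bigl((r_{b,i})_{1\le i<j},\ (p^\pi)_{\pi(b)<j}\bigr).
\]
It contains neither $r_{b,0}$ nor any $r_{b',i}$ with $b'\ne b$.

Label the triples $(b,j,\mathfrak h)$, where $\mathfrak h$ is a possible value of $\mathfrak h_{b,j}$, by distinct positive integers $\iota(b,j,\mathfrak h)$. Given $L>1$ and $0<\varepsilon<1$, put
\[
\varepsilon_j=\varepsilon^{31^j},\qquad\lambda_{b,j}=L^{2^{\iota(b,j,\mathfrak h_{b,j})}},\qquad D_{b,j}=\varepsilon_j\operatorname{diag}(\lambda_{b,j}^{w_1},\dots,\lambda_{b,j}^{w_6}),
\]
and $\rho=\varepsilon_1\cdots\varepsilon_B$. We shall first fix $L$ and then let $\varepsilon\to0$. The symbols $O$ and $o$ refer to this last limit.

Define a random point $Y=(Y_1,\dots,Y_B)\in(\R^6)^B$ and random signs $\xi_\pi$ by
\[
Y_b=r_{b,0}+\sum_{j=1}^BD_{b,j}\Bigl(r_{b,j}+\sum_{\pi:\,\pi(b)=j}p^\pi_b\Bigr),\qquad
\xi_\pi=\operatorname{sg}p^\pi\prod_{b=1}^B\operatorname{sg}r_{b,0}\,\operatorname{sg}r_{b,\pi(b)}.
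\]
Let $\mu_\pi=\mathbb E[\xi_\pi\delta_Y]$. The signs $\xi_\pi$ are orthonormal, because $\operatorname{sg}p^\pi$ has mean zero and occurs only in $\xi_\pi$. Hence
\begin{equation}\label{eq:mass}
\Bigl\|\sum_\pi\mu_\pi\Bigr\|_1\le\mathbb E\Bigl|\sum_\pi\xi_\pi\Bigr|\le K^{1/2}.
\end{equation}

We next solve $\partial^\alpha U_\pi=\mu_\pi$. Fix $\pi$, and let $\bar Y_b$ be obtained from $Y_b$ by deleting the terms with $j>\pi(b)$. Then $|Y_b-\bar Y_b|=O(\varepsilon_{\pi(b)}^{31})$, and
\begin{equation}\label{eq:expand}
\delta_Y=\delta_{\bar Y}+\sum_{\emptyset\ne E\subset\{1,\dots,B\}}\ \bigotimes_{b\in E}(\delta_{Y_b}-\delta_{\bar Y_b})\otimes\bigotimes_{b\notin E}\delta_{\bar Y_b}.
\end{equation}

\smallskip
\emph{Step 4: the error terms.} Fix $E\ne\emptyset$ and multiply the corresponding term of \eqref{eq:expand} by $\xi_\pi$. We average first over $r_{b,0}$ for $b\in E$ and over $r_{b,\pi(b)}$ for $b\notin E$, keeping all other variables fixed. Each of these $B$ variables affects only its own factor. The result is therefore $\pm\partial^\alpha(v_1\otimes\dots\otimes v_B)$, where, with $j=\pi(b)$:
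\begin{itemize}
\item if $b\notin E$, then $v_b$ is a translate of $(D_{b,j})_\sharp\Theta$;
\item if $b\in E$, then $v_b$ is a difference of two translates of $\Theta$, at distance $O(\varepsilon_j^{31})$ from each other.
\end{itemize}
In the first case, \eqref{eq:scale} and \eqref{eq:factors} give
\[
\|\partial^cv_b\|_1=O(\varepsilon_j^{30}),\qquad\|v_b\|_\infty|\operatorname{supp}v_b|^{1/q}=O(\varepsilon_j^{85/3}).
\]
In the second case, both quantities are $O(\varepsilon_j^{31})$. We multiply these bounds over $b$, use $\|v\|_{q,1}\le q\|v\|_\infty|\operatorname{supp}v|^{1/q}$, average over the remaining variables, and sum over $E$. We obtain a compactly supported function $W_\pi$ such that
\begin{equation}\label{eq:error}
\partial^\alpha W_\pi=\mu_\pi-\mathbb E[\xi_\pi\delta_{\bar Y}],\qquad N(W_\pi)=o(\rho^{30}),\qquad\|W_\pi\|_{q,1}=o(\rho^{85/3}).
\end{equation}

\smallskip
\emph{Step 5: the main terms.} Let $\mathfrak h^\pi=(\mathfrak h_{b,\pi(b)})_{b=1}^B$. This list contains all $r_{b,i}$ with $1\le i<\pi(b)$. It also contains every $p^{\pi'}$ with $\pi'\ne\pi$, since $\pi'(b)<\pi(b)$ for some $b$. It is independent of the variables $p^\pi$, $r_{b,0}$, $r_{b,\pi(b)}$ that define $\xi_\pi$. Thus
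\[
\bar Y=(r_{b,0})_b+y+\mathcal D\bigl((r_{b,\pi(b)})_b+p^\pi\bigr),
\]
where the vector $y$ and the matrix $\mathcal D=\operatorname{diag}(D_{1,\pi(1)},\dots,D_{B,\pi(B)})$ are functions of $\mathfrak h^\pi$. Conditioning on $\mathfrak h^\pi$, we find that
\[
\mathbb E[\xi_\pi\delta_{\bar Y}]=\partial^\alpha\sum_{\mathfrak h}\mathbb P(\mathfrak h^\pi=\mathfrak h)\,V_{\pi,\mathfrak h},\qquad V_{\pi,\mathfrak h}=\bar\nu*\delta_y*\mathcal D_\sharp(\bar\nu*u).
\]
So the compactly supported function
\[
U=\sum_{\pi,\mathfrak h}\mathbb P(\mathfrak h^\pi=\mathfrak h)\,V_{\pi,\mathfrak h}+\sum_\pi W_\pi
\]
satisfies $\partial^\alpha U=\sum_\pi\mu_\pi$. The coefficients in the first sum add up to $K$, and they do not depend on $L$ or $\varepsilon$. By \eqref{eq:scale}, \eqref{eq:factors} and \eqref{eq:error},
\begin{equation}\label{eq:NU}
N(U)\le\rho^{30}\bigl(KN(u)+o(1)\bigr).
\end{equation}

By the choice of $\ell$, the translates that make up $\bar\nu*u$ have disjoint supports. For small $\varepsilon$, the same is true of the outer convolution with $\bar\nu$ in $V_{\pi,\mathfrak h}$. Consequently,
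\[
V_{\pi,\mathfrak h}^*(t)=\rho^{85/3}\Lambda^{-1/q}g(t/\Lambda),\qquad\Lambda=\det\mathcal D=\rho^6\prod_{b=1}^B\lambda_{b,\pi(b)}^{18},
\]
where $g$ depends only on $u$ and $\bar\nu$. Since $\bar\nu$ has an atom of mass $2^{-34B}$, we have $g\ge4^{-34B}u^*$.

Different pairs $(\pi,\mathfrak h)$ determine different sets of triples $\{(b,\pi(b),\mathfrak h_{b,\pi(b)})\}_b$, and hence different sums of the powers $2^\iota$. The corresponding numbers $\Lambda$ therefore differ by factors at least $L$. We fix $L$ according to Lemma~\ref{lem:add}, and use \eqref{eq:error} to get
\begin{equation}\label{eq:LU}
\|U\|_{q,1}\ge\rho^{85/3}\Bigl(\frac14\,4^{-34B}K\|u\|_{q,1}-o(1)\Bigr).
\end{equation}
In particular, $U\in\mathcal U$ for small $\varepsilon$. Since $30\cdot\frac{17}{18}=\frac{85}3$, the estimates \eqref{eq:mass}, \eqref{eq:NU} and \eqref{eq:LU} give
\[
\liminf_{\varepsilon\to0}Q(U)\ge\frac14\,4^{-34B}K^{1-\frac1{36}-\frac{17}{18}}\,Q(u).
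\]
This is \eqref{eq:amp}, so \eqref{eq:redL} is false. By scaling, \eqref{eq:four} is false as well.
\end{proof}

\begin{remark}{\rm
The dimension produced by this proof is very large, and we have not tried to reduce it. We do not know the least dimension in which \eqref{eq:four} can fail, nor an explicit norm for the optimal r.i. range of $W^{A_B}_0L^1$.}
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ad} R. A. Adams, \emph{Reduced Sobolev inequalities}, Canad. Math. Bull. 31 (1988).
\bibitem{Al} A. Alvino, \emph{Sulla diseguaglianza di Sobolev in spazi di Lorentz}, Boll. Un. Mat. Ital. A (5) 14 (1977).
\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
\bibitem{BIN} O. V. Besov, V. P. Il'in and S. M. Nikol'skii, \emph{Integral Representations of Functions and Imbedding Theorems}, Halsted Press, 1978.
\bibitem{BCS} D. Breit, A. Cianchi and D. Spector, \emph{Sobolev inequalities for canceling operators}, arXiv:2501.07874.
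\bibitem{BW} H. Brezis and S. Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations 5 (1980).
\bibitem{Ch} J. Chen, \emph{Fractional and anisotropic Gagliardo--Nirenberg inequalities with applications}, arXiv:2608.27841.
\bibitem{CS} N. Clavero and J. Soria, \emph{Mixed norm spaces and rearrangement invariant estimates}, arXiv:1402.6460.
\bibitem{EKP} D. E. Edmunds, R. Kerman and L. Pick, \emph{Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms}, J. Funct. Anal. 170 (2000).
\bibitem{Fi} H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. 20 (1992).
\bibitem{Fo} J. J. F. Fournier, \emph{Mixed norms and rearrangements: Sobolev's inequality and Littlewood's inequality}, Ann. Mat. Pura Appl. 148 (1987).
\bibitem{Ga} E. Gagliardo, \emph{Propriet\`a di alcune classi di funzioni in pi\`u variabili}, Ricerche Mat. 7 (1958).
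\bibitem{HV} M. Hansen and J. Vyb\'iral, \emph{The Jawerth--Franke embedding of spaces with dominating mixed smoothness}, Georgian Math. J. 16 (2009).
\bibitem{Ha} K. Hansson, \emph{Imbedding theorems of Sobolev type in potential theory}, Math. Scand. 45 (1979).
\bibitem{Il} V. P. Il'in, \emph{Conditions of validity of inequalities between $L_p$-norms of partial derivatives of functions of several variables}, Trudy Mat. Inst. Steklov. 96 (1968).
\bibitem{KP} R. Kerman and L. Pick, \emph{Optimal Sobolev imbeddings}, Forum Math. 18 (2006).
\bibitem{Ko} V. I. Kolyada, \emph{On the embedding of Sobolev spaces}, Mat. Zametki 54 (1993).
\bibitem{KS1} M. Krbec and H.-J. Schmeisser, \emph{Limiting imbeddings. The case of missing derivatives}, Ricerche Mat. 45 (1996).
\bibitem{KS2} M. Krbec and H.-J. Schmeisser, \emph{Critical imbeddings with multivariate rearrangements}, Studia Math. 181 (2007).
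\bibitem{Ni} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959).
\bibitem{OP} B. Opic and L. Pick, \emph{On generalized Lorentz--Zygmund spaces}, Math. Inequal. Appl. 2 (1999).
\bibitem{PS} A. Pe\l czy\'nski and K. Senator, \emph{On isomorphisms of anisotropic Sobolev spaces with ``classical Banach spaces'' and a Sobolev type embedding theorem}, Studia Math. 84 (1986).
\bibitem{Ro} K. F. Roth, \emph{On irregularities of distribution}, Mathematika 1 (1954).
\bibitem{St1} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, arXiv:2010.05297.
\bibitem{St2} D. Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.
\bibitem{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. 15 (2013).
\bibitem{Va} A. N. Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. 10 (1976).
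\end{thebibliography}

\end{document}
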